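\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\mA}{\bm{A}}
\newcommand{\mP}{\bm{P}}
\newcommand{\mX}{\bm{X}}
\newcommand{\mU}{\bm{U}}
\newcommand{\mV}{\bm{V}}
\newcommand{\mZ}{\bm{Z}}
\newcommand{\mT}{\bm{T}}
\newcommand{\mD}{\bm{\Delta}}
\newcommand{\va}{\bm{\alpha}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}

\title{Whittle Index, Gittins Index and Indexability in $O(n^{2.45})$ Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gast, Gaujal and Khun showed how to test the indexability of an $n$-state restless bandit arm and compute its Whittle indices in $O(n^{2.5286})$ arithmetic operations. With the matrix multiplication bounds of 2026, their algorithm runs in $n^{2.5+o(1)}$, and no progress on matrix multiplication can bring it below $n^{2.5}$. We give a deterministic algorithm for the same task that uses $O(n^{2.45})$ operations. It handles the time-average and the discounted criteria, and it yields Gittins index as a special case. It has three ingredients: (1) the known reduction of the problem to $n$ adaptively chosen rank-one updates of a matrix, (2) an identity, obtained from multivariate Hermite interpolation, that recovers any column of a matrix product from a table much smaller than the product and a small part of the encoded factors, and (3) fast rectangular matrix multiplication, used as a black box to build and to read these tables.
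\end{abstract}

\section{Introduction}

In a Markovian bandit problem, a controller repeatedly chooses which of several Markov chains, called arms, to activate. If idle arms are frozen and rewards are discounted, it is optimal to activate an arm of largest Gittins index \cite{gittins}. If idle arms keep moving, the bandit is \emph{restless}. Whittle \cite{whittle} extended the index to this setting, under a condition named \emph{indexability}. The resulting policy is asymptotically optimal under additional assumptions \cite{weber} and is widely used in scheduling and resource allocation.

To use this policy, one has to check that each arm is indexable and then compute one index per state. The fastest known method does this with $n$ successive pivots on an $n\times n$ matrix. Each pivot depends on the previous ones, and this dependence leads to a cost of at least $n^{2.5}$. This paper addresses two questions:
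\begin{itemize}
\item Is the exponent $2.5$ inherent to testing indexability and computing Whittle or Gittins index?
\item Can a long sequence of adaptive pivots be carried out faster than by grouping them into blocks and multiplying out each block?
\end{itemize}

\textbf{Related work.}
Cubic algorithms are due to Ni\~no-Mora for Gittins index \cite{nino07} and Whittle index \cite{nino20}, and to Akbarzadeh and Mahajan \cite{akbar} for all indexable discounted arms. The first subcubic algorithm is that of Gast, Gaujal and Khun \cite{ggk}, which is our starting point. It groups the pivots into blocks of size $n^\gamma$, and the exponent of its running time is
\begin{equation}\label{eq:old}
\max\{2+\gamma,\ 1-\gamma+\omega(1,\gamma,1)\},
\end{equation}
where $\omega(1,\gamma,1)\ge2$ is the exponent of multiplying an $n\times n^\gamma$ matrix by an $n^\gamma\times n$ matrix. Theorem~4 of \cite{ggk} deduces the upper bound $O(n^{2.5286})$, and the lower bound $\Omega(n^{2.5})$ for that algorithm.

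Matrix multiplication has since improved. The square exponent is at most $9/4$ \cite{openai}, and Uzna\'nski \cite{uznanski} extended this bound to all shapes; see also \cite{avz}. In particular $\omega(1,\frac12,1)=2$, so that \eqref{eq:old} now equals $2.5$ at $\gamma=\frac12$. To our knowledge, $n^{2.5+o(1)}$ is the best bound that follows from earlier work, for Whittle index as well as for Gittins index.

The same trade-off is familiar from dynamic matrix inversion \cite{sankowski,bns}. Van den Brand, Nanongkai and Saranurak \cite{bns} isolated it in their \emph{hinted matrix-vector} conjectures. Roughly, these say that to obtain a column of a product, whose position is revealed late, one must either compute the whole product in advance or do a full matrix-vector multiplication at the end. Alman and Vassilevska Williams \cite{avw} refuted the conjectures for products of inner dimension up to $n^{0.12}$, by modifying a matrix multiplication algorithm based on an identity of Sch\"onhage. Majdoddin \cite{majdoddin} extended the range to $n^{0.172}$. The idea of beating both options by precomputing only part of a bilinear algorithm comes from \cite{avw}. We need it at inner dimension close to $n^{0.5}$, and we use a different identity, designed for whole columns.

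Our identity borrows ideas from coding theory. Matrix blocks are encoded as polynomials and multiplied pointwise, as in polynomial codes \cite{polycodes}. Information is carried by Taylor coefficients, as in multiplicity codes \cite{ksy}. Unwanted terms are confined to a small subspace and then cancelled, as in the repair of storage codes \cite{zigzag} and in coded caching \cite{caching}.

\medskip
\textbf{Contributions.}
The main result (Theorem~\ref{thm:main}) is a deterministic algorithm that tests indexability and computes all Whittle indices in $O(n^{2.45})$ operations. It applies to exactly the same arms as the algorithm of \cite{ggk}, in the same model of computation, and it returns the same answers. The same bound holds for every discount factor and for Gittins index (Corollary~\ref{cor:disc}). The pivoting rule is that of \cite{ggk}, and the matrix multiplication bounds are those of \cite{uznanski}. What is new is the step from $2.5$ to $2.45$.

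This step comes from a result that does not involve bandits (Theorem~\ref{thm:dyn}). An $n\times n$ matrix can be maintained under $n$ rank-one updates and $O(n)$ row and column queries, all chosen adaptively, in $O(n^{2.45})$ operations overall. The key tool is the identity of Lemma~\ref{lem:identity}.

\medskip
\textbf{Road map.}
Section~\ref{sec:model} gives the definitions and the results on matrix multiplication that we use. Section~\ref{sec:basic} recalls the algorithm of \cite{ggk} and expresses it with rank-one updates. Section~\ref{sec:identity} proves the interpolation identity. Section~\ref{sec:fast} turns it into a data structure and proves the main theorem. Section~\ref{sec:disc} treats discounted arms, and Section~\ref{sec:concl} concludes.

\section{Restless bandits and indexability}\label{sec:model}

\subsection{Arms and policies}

An arm has states $[n]=\{1,\dots,n\}$ and two actions, $0$ (rest) and $1$ (activate). It is given by two stochastic matrices $\mP^0,\mP^1$ and two reward vectors $\bm r^0,\bm r^1$. A policy is the set $\pi\subseteq[n]$ of states in which the arm is activated. We write $\bm\pi$ for its indicator vector, and $\mP^\pi$, $\bm r^\pi$ for its transition matrix and reward vector. A policy is \emph{unichain} if $\mP^\pi$ has a single recurrent class, and \emph{multichain} otherwise. An arm is unichain if all its policies are, and multichain otherwise. We use the time-average criterion until Section~\ref{sec:disc}.

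\subsection{Indexability and Whittle index}

Suppose that each activation is charged a penalty $\lambda\in\R$. A policy $\pi$ is \emph{Bellman optimal} for $\lambda$ if there is a solution $(\bm g,\bm h)$ of
\[
g_i=\max_{b\in\{0,1\}}(\mP^b\bm g)_i,\qquad
g_i+h_i=\max_{b\in\{0,1\}}\bigl(r^b_i-\lambda b+(\mP^b\bm h)_i\bigr)\qquad(i\in[n])
\]
such that $b=\pi_i$ attains both maxima for every $i$. We adopt the definition of \cite{ggk}.

\begin{definition}
An arm is indexable if, whenever $\lambda<\lambda'$, each Bellman optimal policy for $\lambda$ contains each Bellman optimal policy for $\lambda'$. The Whittle index of state $i$ is then the unique $\lambda_i\in[-\infty,+\infty]$ such that Bellman optimal policies activate $i$ when $\lambda<\lambda_i$ and rest it when $\lambda>\lambda_i$.
\end{definition}

For a unichain policy $\pi$, the equation
\begin{equation}\label{eq:eval}
g\bm1+\bm h=\bm r^\pi-\lambda\bm\pi+\mP^\pi\bm h,\qquad h_1=0,
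\end{equation}
has a unique solution $g\in\R$, $\bm h\in\R^n$. The \emph{active advantage} of $\pi$ is
\[
\va^\pi(\lambda):=\bm r^1-\bm r^0-\lambda\bm1+(\mP^1-\mP^0)\bm h .
\]
It is an affine function of $\lambda$.

\subsection{Model of computation and matrix multiplication}

As in \cite{ggk}, arithmetic operations and comparisons on real numbers have unit cost. Let $\omega(x,y,z)$ be the infimum of all $\tau$ such that an $n^x\times n^y$ matrix and an $n^y\times n^z$ matrix can be multiplied in $O(n^\tau)$ operations. The function $\omega$ is symmetric, continuous, non-decreasing in each argument and convex \cite{lotti}. We use the following bound, which is Theorem~1.1 of \cite{uznanski} and Theorem~1.2 of \cite{avz}, written as a single formula.

\begin{theorem}[\cite{uznanski,avz}]\label{thm:mm}
Over any field of characteristic zero, for $x\ge y\ge z>0$,
\begin{equation}\label{eq:mm}
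\omega(x,y,z)\le x+y+\frac{\max\{0,\ z(x+y)-xy\}^2}{4xyz}.
\end{equation}
\end{theorem}

In particular $\omega(1,1,1)\le9/4$, so a nonsingular $n\times n$ matrix can be inverted in $O(n^{2.26})$ operations \cite{bunch}. Since $1/0.48+1/1.1<1/0.33$, we also have
\begin{equation}\label{eq:thin}
\omega(x,y,z)\le x+y\qquad\text{whenever } x\ge0.48,\quad y\ge1.1,\quad z\le0.33 .
\end{equation}

\section{The basic algorithm as a sequence of rank-one updates}\label{sec:basic}

\subsection{Overview of the algorithm}

The following is Algorithm~1 of \cite{ggk}. It raises the penalty and removes one state at a time from the active set.

\medskip
\noindent\textbf{Algorithm 1.} Set $\pi^1:=[n]$ and $\mu^0:=-\infty$. If $\pi^1$ is multichain, return ``multichain''. For $k=1,\dots,n$:
\begin{enumerate}
\item Let $\mu^k:=\inf\{\lambda\ge\mu^{k-1}:\alpha^{\pi^k}_i(\lambda)=0\text{ for some }i\in\pi^k\}$, with $\inf\emptyset=+\infty$.
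\item If $\mu^{k-1}<\mu^k$ and $\alpha^{\pi^k}_i(\mu^k)\ge0$ for some $i\notin\pi^k$, return ``not indexable''. The value at $+\infty$ is understood as a limit.
\item If $\mu^k=+\infty$, set $\lambda_i:=+\infty$ for all $i\in\pi^k$ and leave the loop.
\item Choose $\sigma^k\in\pi^k$ with $\alpha^{\pi^k}_{\sigma^k}(\mu^k)=0$. Set $\lambda_{\sigma^k}:=\mu^k$ and $\pi^{k+1}:=\pi^k\setminus\{\sigma^k\}$.
\item If $\pi^{k+1}$ is multichain, return ``multichain''.
\end{enumerate}
After the loop, return ``indexable'' and $(\lambda_i)_{i\in[n]}$.

\begin{theorem}[{\cite[Theorem~1]{ggk}}]\label{thm:ggk}
If Algorithm~1 returns ``indexable'', then the arm is indexable and the $\lambda_i$ are its Whittle indices. If it returns ``not indexable'', then the arm is not indexable. If it returns ``multichain'', then the arm is multichain.
\end{theorem}

\subsection{Reduction to row and column queries}

The next lemma restates the Sherman--Morrison recursion of \cite[Section~4]{ggk} in the form that we need.

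\begin{lemma}\label{lem:reduction}
Algorithm~1 can be implemented with $O(n^{2.26})$ operations, plus the cost of at most $n$ rounds on an explicitly initialized $n\times n$ matrix. Each round reads one row and one column of the matrix, and then adds to it a matrix $\bm u\bm v^\top$ given by the vectors $\bm u$ and $\bm v$.
\end{lemma}

\begin{proof}
Let $\mA^\pi$ be $\bm I-\mP^\pi$ with its first column replaced by $\bm1$. Let $\mD$ be $\mP^1-\mP^0$ with its first column replaced by $\bm0$. With $\bm w^\pi:=(g,h_2,\dots,h_n)^\top$, Equation~\eqref{eq:eval} and the definition of the advantage become
\begin{equation}\label{eq:lin}
\mA^\pi\bm w^\pi=\bm r^\pi-\lambda\bm\pi,\qquad
\va^\pi(\lambda)=\bm r^1-\bm r^0-\lambda\bm1+\mD\bm w^\pi .
\end{equation}

The matrix $\mA^\pi$ is invertible exactly when $\pi$ is unichain. Indeed, a vector in its kernel corresponds to a solution of $g\bm1+\bm h=\mP^\pi\bm h$ with $h_1=0$. Multiplying by a stationary distribution gives $g=0$. The solutions of $\bm h=\mP^\pi\bm h$ form a space that contains $\bm1$ and whose dimension is the number of recurrent classes. This space contains a nonzero vector with $h_1=0$ if and only if its dimension is at least two.

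We maintain $\mX^k:=\mD(\mA^{\pi^k})^{-1}$, and the two coefficient vectors of the affine function $\va^{\pi^k}$. Whether $\pi^1$ is unichain is decided in $O(n^2)$ from the strongly connected components of its transition graph. Then $\mX^1$ and $\va^{\pi^1}$ take $O(n^{2.26})$ operations. Given $\va^{\pi^k}$, steps 1--4 take $O(n)$ operations.

Let $\sigma=\sigma^k$, let $\bm e_\sigma$ be the corresponding unit vector, and let $\mD_\sigma$ be row $\sigma$ of $\mD$. Then $\mA^{\pi^{k+1}}=\mA^{\pi^k}+\bm e_\sigma\mD_\sigma$, and so $\det\mA^{\pi^{k+1}}=(1+X^k_{\sigma\sigma})\det\mA^{\pi^k}$. Step~5 is therefore the test $1+X^k_{\sigma\sigma}=0$. If this number is nonzero, the Sherman--Morrison formula gives
\begin{equation}\label{eq:sm}
\mX^{k+1}=\mX^k-\frac{\mX^k_{:\sigma}\,\mX^k_{\sigma:}}{1+X^k_{\sigma\sigma}} .
\end{equation}
By \eqref{eq:lin}, $\mA^{\pi^{k+1}}(\bm w^{\pi^{k+1}}-\bm w^{\pi^k})=-\alpha^{\pi^k}_\sigma(\lambda)\,\bm e_\sigma$. Hence
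\begin{equation}\label{eq:adv}
\va^{\pi^{k+1}}(\lambda)=\va^{\pi^k}(\lambda)-\alpha^{\pi^k}_\sigma(\lambda)\,\frac{\mX^k_{:\sigma}}{1+X^k_{\sigma\sigma}} .
\end{equation}
Both updates use only row $\sigma$ and column $\sigma$ of $\mX^k$, and \eqref{eq:adv} costs $O(n)$.
\end{proof}

\section{Recovering a column from a small table}\label{sec:identity}

This section deals with a single outer product $x\otimes y$. We store a few bilinear functions of $x$ and $y$. Any column $y_jx$ can then be recovered from them up to a correction, and this correction involves only a few linear functions of $x$.

\subsection{Notation and interpolation}

Polynomials are in $m$ variables $z=(z_1,\dots,z_m)$, and degree means total degree. For $\nu\in\N^m$ (where $0\in\N$) we write $|\nu|=\sum_l\nu_l$ and $z^\nu=\prod_lz_l^{\nu_l}$. Vectors are compared coordinatewise. For a polynomial $q$ and a point $j$, we denote by $q[j,\rho]$ the coefficient of $z^\rho$ in $q(j+z)$, and call it a Taylor coefficient of order $|\rho|$ at $j$.

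Fix integers $1\le F\le S$ and three sets
\[
\cM:=\{\nu\in\N^m:|\nu|=S\},\quad
J\subseteq\{j\in\{0,1,2,3\}^m:|j|\le m\},\quad
\Gamma:=\{\xi\in\N^m:|\xi|\le S+4F+m\}.
\]
Their sizes are denoted by $A$, $C$ and $P$ respectively. The following facts on grid interpolation are classical, and we include the short proof.

\begin{lemma}\label{lem:interp}
\begin{enumerate}
\item[(i)] Let $\Lambda\subseteq\{\xi\in\N^m:|\xi|\le d\}$. Every function on $\Lambda$ is the restriction of a polynomial of degree at most $d$. If $\Lambda$ is the whole set, this polynomial is unique.
\item[(ii)] There are polynomials $(\ell_j)_{j\in J}$ of degree at most $4F+m$ such that, for all $j,j'\in J$,
\[
\ell_j(j')=\bm1_{\{j=j'\}}\qquad\text{and}\qquad \ell_j[j',\rho]=0\quad\text{for }0<|\rho|<F .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The polynomial $\prod_l\binom{z_l}{\xi_l}$ has degree $|\xi|$. It equals $1$ at $\xi$, and it vanishes at $\xi'\in\N^m$ unless $\xi'\ge\xi$. If $\Lambda$ is ordered by increasing $|\xi|$, the values of these polynomials on $\Lambda$ form a triangular matrix with unit diagonal. This gives existence. Uniqueness follows by counting dimensions.

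(ii) We show by induction on $d$ that any prescribed Taylor coefficients of orders at most $d$ at the points of $J$ are realized by a polynomial of degree at most $4d+m$. The case $d=F-1$ gives the result, and the case $d=0$ is (i).

Let $\psi(\zeta)=\zeta(\zeta-1)(\zeta-2)(\zeta-3)$. Suppose that the orders below $d$ are correct, and add the polynomial
\[
\sum_{|\rho|=d}q_\rho(z)\prod_l\psi(z_l)^{\rho_l},\qquad \deg q_\rho\le m .
\]
At $j\in J$, its Taylor coefficients of order less than $d$ vanish. For $|\rho|=d$, its coefficient of index $\rho$ is $q_\rho(j)\prod_l\psi'(j_l)^{\rho_l}$. The roots of $\psi$ are simple, and by (i) the values of $q_\rho$ on $J$ can be chosen freely. So all coefficients of order $d$ can be corrected.
\end{proof}

\subsection{The identity}

We encode $x\in\R^{\cM}$ and $y\in\R^J$ as the polynomials
\[
\hat x:=\sum_{\nu\in\cM}x_\nu z^\nu,\qquad \hat y:=\sum_{j\in J}y_j\ell_j .
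\]
For $j\in J$, define three linear maps on $\R^{\cM}\otimes\R^J$ by their values on outer products:
\begin{align}
\cC_j(x\otimes y)&:=y_j\,x&&\in\R^{\cM},\notag\\
\cH(x\otimes y)&:=\bigl(\hat x(\xi)\,\hat y(\xi)\bigr)_{\xi\in\Gamma}&&\in\R^\Gamma,\label{eq:H}\\
\cE_j(x\otimes y)&:=\Bigl(\sum_{\rho\le\nu,\ |\rho|\ge F}\hat x[j,\nu-\rho]\;\hat y[j,\rho]\Bigr)_{\nu\in\cM}&&\in\R^{\cM}.\label{eq:E}
\end{align}
They are well defined because the right-hand sides are bilinear. The map $\cC_j$ extracts column $j$, the map $\cH$ produces the table, and $\cE_j$ is the correction. Finally, let $\cR_j:\R^\Gamma\to\R^{\cM}$ send the values on $\Gamma$ of a polynomial $q$ of degree at most $S+4F+m$ to $(q[j,\nu])_{\nu\in\cM}$. This is a well-defined linear map by Lemma~\ref{lem:interp}(i).

\begin{lemma}\label{lem:identity}
For every $j\in J$, we have $\cC_j=\cR_j\cH-\cE_j$. Consequently, for all $j_1,j_2\in J$,
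\begin{equation}\label{eq:two}
\cC_{j_1}\otimes\cC_{j_2}=(\cR_{j_1}\cH)\otimes\cC_{j_2}\;-\;\cE_{j_1}\otimes(\cR_{j_2}\cH)\;+\;\cE_{j_1}\otimes\cE_{j_2}.
\end{equation}
\end{lemma}

\begin{proof}
It suffices to check the first identity on $x\otimes y$. The product $\hat x\hat y$ has degree at most $S+4F+m$. So coordinate $\nu$ of $\cR_j\cH(x\otimes y)$ is
\[
(\hat x\hat y)[j,\nu]=\sum_{\rho\le\nu}\hat x[j,\nu-\rho]\;\hat y[j,\rho].
\]
A translation does not change the top-degree coefficients of $\hat x$, so $\hat x[j,\nu]=x_\nu$. Also $\hat y[j,0]=y_j$. The term $\rho=0$ is therefore $x_\nu y_j$. The terms with $0<|\rho|<F$ vanish by Lemma~\ref{lem:interp}(ii). The remaining terms add up to coordinate $\nu$ of $\cE_j(x\otimes y)$.

For \eqref{eq:two}, expand $\cC_{j_1}$, and then expand $\cC_{j_2}$ in the term $-\cE_{j_1}\otimes\cC_{j_2}$.
\end{proof}

The identity saves on two sides. The table has $P$ entries instead of $AC$. The correction uses only the Taylor coefficients of $\hat x$ of order at most $S-F$ at $j$, and their number is
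\[
Q:=\binom{S-F+m}{m}
\]
instead of $A$. For suitable $S$ and $F$ proportional to $m$, both $P/(AC)$ and $Q/A$ are exponentially small in $m$. We will take $m$ proportional to $\ln n$, so that both ratios are negative powers of $n$. Equation~\eqref{eq:two} squares the second saving at the price of keeping two tables.

\section{The $O(n^{2.45})$ algorithm}\label{sec:fast}

\subsection{Main idea: storing blocks of updates without multiplying them out}

A block of $t$ rank-one updates adds a product $\mU\mV$ to the matrix, where $\mU$ is $n\times t$ and $\mV$ is $t\times n$. Multiplying it out costs at least $n^2/t$ per update. Leaving it in factored form costs $nt$ per query. Both costs are $n^{1.5}$ at $t=\sqrt n$, which explains \eqref{eq:old}.

We keep the factored form up to $t=n^{0.45}$, and we multiply out from $t=n^{0.556}$. In between, we use four levels that store the tables of Section~\ref{sec:identity}, with thresholds
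\[
(\gamma_1,\gamma_2,\gamma_3,\gamma_4,\gamma_5):=(0.45,\ 0.49,\ 0.52,\ 0.542,\ 0.556).
\]
Level $i$ receives updates in blocks of about $n^{\gamma_i}$ and holds at most $n^{\gamma_{i+1}}$ of them.

\subsection{Choice of the parameters}

Let $\varphi(x):=(1+x)\ln(1+x)-x\ln x$, with $\varphi(0)=0$. This function is increasing and concave. The usual entropy bound on binomial coefficients reads
\begin{equation}\label{eq:count}
\#\{\nu\in\N^m:|\nu|\le d\}=\binom{d+m}{m}\le\exp\bigl(m\,\varphi(d/m)\bigr).
\end{equation}
Each level has three parameters $\theta,s,f$, listed in Table~\ref{tab:param}. From them we define
\begin{gather*}
a:=\theta\varphi(s),\qquad c:=1.2838\,\theta,\qquad p:=\theta\varphi(s+4f+1),\\
u:=\theta\bigl(\varphi(s)-\varphi(s-f)\bigr),\qquad w:=2\theta\bigl(2\varphi(s/2)-\varphi(s-f)\bigr).
\end{gather*}
The cost of level $i$ will be governed by four exponents:
\begin{align*}
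\tau_1&:=p+\omega(1-c,\,1-a,\,\gamma_i)-\gamma_i, &\tau_2&:=1+2c-2u,\\
\tau_3&:=\omega(1+c-a,\,p,\,a), &\tau_4&:=\omega(1-2u,\,\gamma_{i+1},\,w).
\end{align*}
Table~\ref{tab:cost} bounds them by means of \eqref{eq:mm}, and all sixteen values are below $1.45$. The values of $\varphi$ needed to check both tables are in Appendix~\ref{apx:values}.

\begin{table}[ht]
\centering
\begin{tabular}{|c|cc|ccc|ccccc|}
\hline
$i$&$\gamma_i$&$\gamma_{i+1}$&$\theta$&$s$&$f$&$a$&$c$&$p$&$u$&$w$\\\hline
1&0.45&0.49&0.19&1.50&0.20&0.31968&0.24392&0.44310&0.02050&0.30991\\
2&0.49&0.52&0.20&1.35&0.30&0.32055&0.25676&0.47923&0.03648&0.33530\\
3&0.52&0.542&0.20&1.25&0.35&0.30913&0.25676&0.48414&0.04626&0.34042\\
4&0.542&0.556&0.20&1.05&0.35&0.28407&0.25676&0.47421&0.05372&0.32477\\\hline
\end{tabular}
\caption{Parameters of the four levels. The last five columns are rounded to five decimals.}
\label{tab:param}
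\end{table}

\begin{table}[ht]
\centering
\begin{tabular}{|c|cccc|}
\hline
$i$&$\tau_1$&$\tau_2$&$\tau_3$&$\tau_4$\\\hline
1&1.4484&1.4469&1.3688&1.4490\\
2&1.4493&1.4406&1.4155&1.4471\\
3&1.4488&1.4210&1.4318&1.4495\\
4&1.4495&1.4061&1.4469&1.4486\\\hline
\end{tabular}
\caption{Upper bounds on the cost exponents, rounded up.}
\label{tab:cost}
\end{table}

\subsection{One level}

\begin{lemma}\label{lem:level}
Let $i\in\{1,2,3,4\}$. There is a deterministic data structure that holds an $n\times t$ matrix $\mU$ and a $t\times n$ matrix $\mV$, where initially $t=0$ and always $t\le n^{\gamma_{i+1}}$. After a set-up of $O(n^2)$ operations, it can:
\begin{enumerate}
\item[(i)] append $t_0\le n^{\gamma_i}$ columns to $\mU$ and $t_0$ rows to $\mV$, or reset to $t=0$, in $O(n^{\gamma_i+1.45})$ operations;
\item[(ii)] return any requested column of $\mU\mV$ in $O(n^{1.45})$ operations.
\end{enumerate}
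\end{lemma}

\begin{proof}
We may assume that $n$ is large. We write $\gamma=\gamma_i$ and $\gamma'=\gamma_{i+1}$. Sizes and costs are given up to factors $n^{o(1)}$. These factors are harmless, because every exponent that we obtain is strictly smaller than its target.

\medskip
\textbf{Set-up.}
Let $m$ be the largest multiple of $100$ that is at most $\theta\ln n$, and let $S=sm$ and $F=fm$. Consider the words of $\{0,1,2,3\}^m$ in which the four digits have frequencies $0.42$, $0.28$, $0.18$ and $0.12$. Their digit sum is $m$. The entropy of these frequencies is $1.28387\ldots>1.2838$, so by Stirling's formula there are at least $n^c$ such words. Let $J$ consist of $C=\lceil n^c\rceil$ of them. By Stirling's formula and \eqref{eq:count},
\[
A=n^{a+o(1)},\qquad P\le n^p,\qquad Q\le n^{a-u}.
\]

We compute once the matrices of $\cR_j$ and $\cE_j$, the values $\xi^\nu$ and $\ell_j(\xi)$, and the Taylor coefficients of order at most $S$ of the polynomials $z^\nu$ and $\ell_{j'}$ at the points of $J$. The $\ell_j$ solve a linear system with at most $CP$ equations and $P$ unknowns. Gaussian elimination and direct evaluation give all these numbers in $CP^3+A^3C^2$ operations. This is $O(n^2)$, because $A,C\le n^{0.33}$ and $P\le n^{0.49}$.

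\medskip
\textbf{What is stored.}
Let $N=\lceil n/A^2\rceil$ and $N'=\lceil n/C^2\rceil$. After padding with zeros, we cut $\mU$ into $N\times t$ blocks $\mU_{\nu_1\nu_2}$, with $\nu_1,\nu_2\in\cM$. We cut $\mV$ into $t\times N'$ blocks $\mV_{j_1j_2}$, with $j_1,j_2\in J$. The blocks $\mU_{\nu_1\nu_2}\mV_{j_1j_2}$ of the product form an array $\mZ$.

We view $\mZ$ as an element of $(\R^{\cM}\otimes\R^J)\otimes(\R^{\cM}\otimes\R^J)$ whose coordinates are $N\times N'$ matrices. The first factor carries $(\nu_1,j_1)$ and the second carries $(\nu_2,j_2)$. The maps of Section~\ref{sec:identity} act on such arrays by taking linear combinations of blocks. The array $\mZ$ itself is never computed. We also define
\begin{align*}
\mU[j_1,j_2;\nu_1',\nu_2']&:=\sum_{\nu_1,\nu_2\in\cM}z^{\nu_1}[j_1,\nu_1']\;z^{\nu_2}[j_2,\nu_2']\;\mU_{\nu_1\nu_2},\\
\mV[j_1,j_2;\rho_1,\rho_2]&:=\sum_{j_1',j_2'\in J}\ell_{j_1'}[j_1,\rho_1]\;\ell_{j_2'}[j_2,\rho_2]\;\mV_{j_1'j_2'}.
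\end{align*}
Besides $\mU$ and $\mV$, we store:
\begin{itemize}
\item the two tables $\mT_1:=(\cH\otimes\mathrm{Id})\mZ$ and $\mT_2:=(\mathrm{Id}\otimes\cH)\mZ$;
\item the blocks $\mU[j_1,j_2;\nu_1',\nu_2']$ for all $j_1,j_2\in J$ and all $|\nu_1'|,|\nu_2'|\le S-F$.
\end{itemize}
Each table has $P\cdot AN\cdot CN'=n^{2+p-a-c}\le n^2$ entries.

\medskip
\textbf{Proof of (i).}
The tables are linear in $\mU\mV$, and each column of $\mU[\,\cdot\,]$ depends only on the same column of $\mU$. It is therefore enough to compute the stored data for the new columns and rows alone. We then add the new tables to the old ones and append the new columns. So assume $t\le n^\gamma$.

\emph{The tables.} Let $\mU_{\nu\bullet}$ be the $AN\times t$ matrix formed by the blocks with $\nu_1=\nu$. Let $\mV_{j\bullet}$ be the $t\times CN'$ matrix formed by the blocks with $j_1=j$. By \eqref{eq:H} and linearity, the part of $\mT_1$ indexed by $\xi\in\Gamma$ is the product
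\begin{equation}\label{eq:slice}
\Bigl(\sum_{\nu\in\cM}\xi^\nu\,\mU_{\nu\bullet}\Bigr)\Bigl(\sum_{j\in J}\ell_j(\xi)\,\mV_{j\bullet}\Bigr).
\end{equation}
All the left factors are obtained at once, by multiplying the $P\times A$ matrix $(\xi^\nu)$ by an $A\times ANt$ matrix. By \eqref{eq:thin}, the exponent of this product is at most
\[
\omega(0.49,\,1+\gamma-a,\,a)\le 1.49+\gamma-a<\gamma+1.25 .
\]
The same bound holds for the right factors, with $c$ in place of $a$. Each of the $P$ products \eqref{eq:slice} has dimensions at most $n^{1-a}$, $n^\gamma$ and $n^{1-c}$. Together they cost $n^{\gamma+\tau_1}$. The table $\mT_2$ is computed in the same way. Adding to the tables, or setting them to zero for a reset, costs no more than this.

\emph{The blocks $\mU[\,\cdot\,]$.} Consider the $CQ\times A$ matrix with entries $z^\nu[j,\nu']$, whose rows are indexed by $(j,\nu')$ with $|\nu'|\le S-F$. We apply it first to the index $\nu_1$ and then to the index $\nu_2$. This means multiplying it by an $A\times ANt$ matrix, and then by an $A\times CQNt$ matrix. The exponents of the dimensions are at most
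\[
(c+a-u,\ a,\ 1+\gamma-a)\qquad\text{and}\qquad(c+a-u,\ a,\ 1+\gamma+c-a-u).
\]
In each row of Table~\ref{tab:param} we have $c+a-u\ge0.48$, $a\le0.33$, $1+\gamma-a\ge1.1$ and $c>u$. So \eqref{eq:thin} applies to both products, and the cost is $n^{1+\gamma+2c-2u}=n^{\gamma+\tau_2}$.

Since $\tau_1,\tau_2<1.45$, this proves (i).

\medskip
\textbf{Proof of (ii).}
Suppose that the requested column is column $\kappa$ of the block column $(j_1,j_2)$. It consists of the $\kappa$th columns of the blocks of $(\cC_{j_1}\otimes\cC_{j_2})\mZ$. We evaluate the three terms of \eqref{eq:two} on $\mZ$, keeping only column $\kappa$ of every block.

\emph{First term.} It equals $(\cR_{j_1}\otimes\cC_{j_2})\mT_1$. This is the product of the $A\times P$ matrix $\cR_{j_1}$ by a $P\times AN$ matrix read from $\mT_1$. It costs at most $n^{\tau_3}$.

\emph{Second term.} It equals $(\cE_{j_1}\otimes\cR_{j_2})\mT_2$. We first multiply $\cR_{j_2}$ by the $P\times ACN$ matrix formed by the $\kappa$th columns of all blocks of $\mT_2$. Since $ACN=n^{1+c-a}$, this costs $n^{\tau_3}$. We rearrange the result as an $AC\times AN$ matrix and multiply the $A\times AC$ matrix $\cE_{j_1}$ by it. The exponent of this product is $\omega(1-a,a+c,a)\le\omega(0.72,0.58,0.33)<1.31$.

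\emph{Third term.} By \eqref{eq:E} and linearity, block $(\nu_1,\nu_2)$ of $(\cE_{j_1}\otimes\cE_{j_2})\mZ$ is
\begin{equation}\label{eq:third}
\sum_{\substack{\rho_1\le\nu_1,\ \rho_2\le\nu_2\\ |\rho_1|,|\rho_2|\ge F}}
\mU[j_1,j_2;\nu_1-\rho_1,\nu_2-\rho_2]\;\mV[j_1,j_2;\rho_1,\rho_2].
\end{equation}
The left factors are stored. Let $\bm v_{\rho_1\rho_2}\in\R^t$ be column $\kappa$ of the right factor. By \eqref{eq:count}, at most $n^a$ indices $\rho$ satisfy $|\rho|\le S$. To obtain all the vectors $\bm v_{\rho_1\rho_2}$, we apply a matrix with at most $n^a$ rows and $C$ columns to the index $j_1'$, and another one to the index $j_2'$. Since $c<a$, each of these two products has exponent at most $\omega(a+\gamma',a,c)\le\omega(0.89,0.33,0.26)<1.23$.

We now group the terms of \eqref{eq:third} by $(d_1,d_2)=(|\rho_1|,|\rho_2|)$, with $F\le d_1,d_2\le S$. There are $O(\ln^2n)$ groups. For one group, we stack vertically all blocks $\mU[j_1,j_2;\nu_1',\nu_2']$ with $|\nu_1'|=S-d_1$ and $|\nu_2'|=S-d_2$. We multiply this stack by the matrix whose columns are the $\bm v_{\rho_1\rho_2}$ of the group. Each resulting vector of length $N$ is a term of \eqref{eq:third} for exactly one block, namely $(\nu_1'+\rho_1,\nu_2'+\rho_2)$, and we add it there. These additions cost no more than the product.

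It remains to bound the cost of this product. Put $b_l=d_l/m\in[f,s]$ for $l=1,2$. By \eqref{eq:count}, the dimensions are at most $n^x$, $n^{\gamma'}$ and $n^y$, where
\[
x=1-2a+\theta\varphi(s-b_1)+\theta\varphi(s-b_2),\qquad y=\theta\varphi(b_1)+\theta\varphi(b_2).
\]
Let $x_0:=1-2u$. As $\varphi$ is increasing, $x\le x_0$ and $y\le2a\le x_0$. As $\varphi$ is concave,
\[
x+y\le1-2a+4\theta\varphi(s/2)=x_0+w .
\]
Since $w\le x_0$, we can increase $x$ and $y$ until $x+y=x_0+w$ while keeping both at most $x_0$. The point $(x,y)$ then lies on the segment from $(x_0,w)$ to $(w,x_0)$. The monotonicity, convexity and symmetry of $\omega$ give
\[
\omega(x,\gamma',y)\le\omega(x_0,\gamma',w)=\tau_4 .
\]
Rounding $x$ and $y$ up to multiples of a small constant leaves only finitely many shapes, so this bound is uniform over the groups.

Since $\tau_3,\tau_4<1.45$, this proves (ii).
\end{proof}

\subsection{Testing indexability and computing Whittle index}

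\begin{theorem}\label{thm:dyn}
An explicitly given $n\times n$ matrix can be maintained deterministically under at most $n$ rank-one updates, each given by two vectors, and $O(n)$ queries for a row or a column, in $O(n^{2.45})$ operations in total. Each update and each query may depend on all earlier answers.
\end{theorem}

\begin{proof}
It suffices to answer column queries, because a second copy of the structure can maintain the transpose. Let $t_i$ be the largest power of two that is at most $n^{\gamma_i}$. Then $t_i$ divides $t_{i+1}$. We represent the current matrix as
\[
\bm B+\mU_0\mV_0+\mU_1\mV_1+\dots+\mU_4\mV_4 .
\]
Here $\bm B$ is stored explicitly, the pair $(\mU_0,\mV_0)$ is a plain list of updates, and for $1\le i\le4$ the pair $(\mU_i,\mV_i)$ is held in the structure of Lemma~\ref{lem:level}.

A new update enters level $0$. Whenever a level $i\le3$ holds $t_{i+1}$ updates, we append them as one block to level $i+1$ and reset level $i$. Whenever level $4$ holds $t_5$ updates, we add $\mU_4\mV_4$ to $\bm B$ and reset level $4$. Thus level $i\ge1$ receives blocks of exactly $t_i$ updates and never holds more than $t_{i+1}$.

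For $1\le i\le 4$, level $i$ undergoes at most $n/t_i\le2n^{1-\gamma_i}$ appends and no more resets. By Lemma~\ref{lem:level}(i), they cost $O(n^{2.45})$ in total. The matrix $\bm B$ is updated at most $2n^{1-\gamma_5}$ times. By \eqref{eq:mm}, the exponent of the total cost of these updates is
\[
1-\gamma_5+\omega(1,1,\gamma_5)\le2+\frac1{4\gamma_5}<2.4497 .
\]
A query adds up one column of each of the six terms. This takes $O(n)$ operations for $\bm B$, $O(nt_1)=O(n^{1.45})$ for level $0$, and $O(n^{1.45})$ for each other level by Lemma~\ref{lem:level}(ii). All steps are deterministic and exact, so adaptivity causes no difficulty.
\end{proof}

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that, given an $n$-state arm, computes the output of Algorithm~1 in $O(n^{2.45})$ arithmetic operations and comparisons. For a unichain arm, it decides whether the arm is indexable and, if so, returns all its Whittle indices. For a multichain arm, it either does the same or reports that the arm is multichain.
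\end{theorem}

\begin{proof}
Implement the rounds of Lemma~\ref{lem:reduction} with Theorem~\ref{thm:dyn}. The cost is $O(n^{2.26})+O(n^{2.45})$. The statements about the output follow from Theorem~\ref{thm:ggk}.
\end{proof}

\subsection{The algorithm in practice}

Theorem~\ref{thm:main} is an asymptotic statement about exact arithmetic. Its hidden constants, which come from Theorem~\ref{thm:mm} and from the choice of $m$, are very large. We have not implemented the algorithm, and we make no claim about bit complexity or numerical stability. The parameters in Table~\ref{tab:param} were chosen to make the verification short and have not been fully optimized.

\section{Extension to the discounted case}\label{sec:disc}

Let $\beta\in(0,1)$ be a discount factor. A policy is now optimal for $\lambda$ if it maximizes the expected discounted penalized reward from every state. Indexability and Whittle index are defined as before, with this notion of optimality. The value function $\bm w^\pi$ and the active advantage of $\pi$ satisfy \eqref{eq:lin} with
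\[
\mA^\pi:=\bm I-\beta\mP^\pi,\qquad \mD:=\beta(\mP^1-\mP^0).
\]
By \cite[Section~7]{ggk}, Algorithm~1 with this advantage, and without the multichain tests, decides the indexability of every arm and returns its Whittle indices when it is indexable. A rested arm, for which $\mP^0=\bm I$ and $\bm r^0=\bm0$, is always indexable, and its Whittle index is its Gittins index.

\begin{corollary}\label{cor:disc}
For every $n$-state arm and every $\beta\in(0,1)$, discounted indexability can be tested, and the Whittle indices of an indexable arm computed, in $O(n^{2.45})$ operations. The constant does not depend on $\beta$ or on the arm. In particular, the Gittins indices of all states of a rested arm can be computed in $O(n^{2.45})$ operations.
\end{corollary}

\begin{proof}
Every matrix $\mA^\pi$ is invertible, and $\mA^{\pi\setminus\{\sigma\}}=\mA^\pi+\bm e_\sigma\mD_\sigma$ for $\sigma\in\pi$. Hence \eqref{eq:sm} and \eqref{eq:adv} still hold, and so does Lemma~\ref{lem:reduction}. We conclude with Theorem~\ref{thm:dyn}.
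\end{proof}

\section{Conclusion}\label{sec:concl}

The exponent $2.5$ is not inherent to Whittle index, Gittins index or the indexability test: all three take $O(n^{2.45})$ operations. The gain comes from storing each block of pivots in a form that is cheaper to build than the product and cheaper to query than its factors. Because Theorem~\ref{thm:dyn} uses no property of Markov chains, it also applies to any Gaussian elimination whose pivoting rule looks at a bounded number of rows and columns per step. We do not know whether the indices can be computed as fast as a matrix inverse, that is, in $n^{2.25+o(1)}$ operations.

\appendix
\section{Numerical values}\label{apx:values}

The following values, rounded to six decimals, determine Table~\ref{tab:param}.
\begin{center}
\begin{tabular}{|c|cccc|}
\hline
$i$&$\varphi(s)$&$\varphi(s-f)$&$\varphi(s/2)$&$\varphi(s+4f+1)$\\\hline
1&1.682529&1.574617&1.195089&2.332100\\
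2&1.602735&1.420342&1.129291&2.396165\\
3&1.545664&1.314347&1.082703&2.420678\\
4&1.420342&1.151741&0.981829&2.371032\\\hline
\end{tabular}
\end{center}
In the definitions of $\tau_1$, $\tau_3$ and $\tau_4$, the arguments of $\omega$ are already in decreasing order, so \eqref{eq:mm} applies directly. Rounded up, its last term takes the following values at the four levels:
\begin{itemize}
\item for $\tau_1$: $0.01883$, $0.03730$, $0.05051$, $0.05805$;
\item for $\tau_3$: $0.001453$, $0.000045$, $0$, $0$;
\item for $\tau_4$: $0$, $0.000016$, $0.000004$, $0$.
\end{itemize}

\end{document}
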